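\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\p{\partial} \def\ii{\mathrm{i}} \def\one{\mathbf{1}}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremd}{Dichotomy Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A sharp dichotomy for minimizers of monotone recurrence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a ferromagnetic crystal with interactions beyond nearest neighbors, a ground state need not be Birkhoff. Mramor and Rink proved, for pair interactions with a strong twist, that the non-Birkhoff ground states oscillate and grow exponentially.

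We prove this dichotomy for arbitrary many-body interactions of finite range, assuming only that the distances at which the twist is uniform have greatest common divisor one. This condition cannot be dropped. Up to a bounded error in the increments, the ground states are exactly the equilibria of a convex averaged crystal.

We then study the optimal growth exponent. In the setting of Mramor and Rink we determine it up to an absolute factor for all parameters. We determine it exactly when the range is two or the ratio of the elastic constants is large, and it is then attained by a harmonic crystal. An example of range three shows that harmonic crystals are not always the slowest.
\end{abstract}

\section{Introduction}

Consider a chain of particles at positions $x_i\in\R$, $i\in\Z$, lying in a one-periodic potential $V$. If particles that are $k\le r$ places apart are joined by springs of stiffness $c_k\ge0$, the equilibria solve
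$$\sum_{k=1}^r c_k(x_{i-k}-2x_i+x_{i+k})=V'(x_i).$$
This generalized Frenkel-Kontorova model is the basic example of a variational monotone recurrence relation. Its ground states, or global minimizers, are the configurations whose energy cannot be lowered by moving finitely many particles.

For $r=1$, Aubry and Le Daeron \cite{AL} showed that each global minimizer is Birkhoff, that is, ordered with respect to its integer translates. For $r>1$, Birkhoff minimizers still exist \cite{KLR}, but there can be other minimizers, a phenomenon that goes back to Blank \cite{Blank}. Mramor and Rink \cite{MR} proved that these oscillate and grow exponentially. Their theorem requires pair interactions that twist uniformly at \emph{every} distance $k\le r$. They note that their proof does not work under the usual weak twist condition, and they do not expect their growth rate to be optimal.

In this paper we remove both restrictions on the interaction, classify all global minimizers up to a bounded error in the increments, and determine the optimal rate in the cases listed in the abstract.

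\subsection{Discussion: earlier work}

The proof in \cite{MR} compares the energy stored in the crossings of two minimizers with boundary terms. We use a variant of this idea, but only to show that minimizers with bounded increments are Birkhoff. The Birkhoff property of such minimizers, said to have bounded action, has been studied by Miao, Wang and Qin \cite{MWQ}; see also \cite{GMWQ}. We claim no novelty for this implication, and include a short proof because we need it under our twist condition.

The growth estimates come from a different source, an approximate conservation law for the tension. They use the decay of inverses of band matrices \cite{DMS} and exponential weights in the manner of Combes and Thomas \cite{CT}. For the exact exponent we borrow the multipliers of Zames and Falb \cite{ZF} from control theory, in the exponentially weighted form of \cite{BLR,Fr,ZSC}. The question whether linear springs give the slowest growth is an analogue of Kalman's conjecture in that theory, which is false in general \cite{HCS}. What is new here is a construction of multipliers that lose nothing in the exponent.

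\subsection{Observations for harmonic crystals}\label{linear}

A \emph{harmonic crystal} is the model above with $V=0$. Its energy is convex, so all its equilibria are global minimizers. Put
$$D_k(\zeta):=\frac{\sin(k\zeta/2)}{\sin(\zeta/2)}=\sum_{j}e^{\ii j\zeta},\qquad j=-\tfrac{k-1}2,-\tfrac{k-3}2,\dots,\tfrac{k-1}2 .$$
If $\zeta$ is a zero of the \emph{characteristic function} $\sum_kc_kD_k^2$, then $x_{n+1}-x_n=\re e^{\ii n\zeta}$ defines an equilibrium. If $\im\zeta\neq0$, it is not Birkhoff and grows with exponent $|\im\zeta|$.

If all $k$ with $c_k>0$ are divisible by some $p>1$, then every nonconstant $p$-periodic sequence is a bounded non-Birkhoff global minimizer. Any dichotomy theorem must exclude this case.

\subsection{Setting}

Fix $r\ge2$ and \emph{elastic constants} $0\le\lambda_k\le\Lambda_k<\infty$, $1\le k\le r$, that satisfy the twist condition
\begin{equation}\label{gcd}
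\gcd\{k\ |\ \lambda_k>0\}=1 .
\end{equation}
For $S:\R^{r+1}\to\R$, write $S_j(x):=S(x_j,\dots,x_{j+r})$ and $W:=\sum_jS_j$. The sum is formal, but its partial derivatives are finite sums, and so is $W(x+\xi)-W(x)$ when $\xi$ has finite support.

\begin{definition}\label{S}
A \emph{local energy} is a function $S\in C^2(\R^{r+1})$ with bounded second derivatives, such that $S(\xi_0+1,\dots,\xi_r+1)=S(\xi_0,\dots,\xi_r)$ and
$$\lambda_k\le-\p_i\p_{i+k}W\le\Lambda_k\qquad(1\le k\le r).$$
It is a \emph{pair energy} if $S(\xi)=\sum_kf_k(\xi_0,\xi_k)$, with $f_k\in C^2(\R^2)$ and $f_k(\nu+1,\mu+1)=f_k(\nu,\mu)$.
\end{definition}

The weak twist condition corresponds to $\lambda_1>0$. We speak of the \emph{uniform case} if $\lambda_k=\lambda>0$ and $\Lambda_k=\Lambda$ for all $k$. The energies of \cite{MR} are pair energies in the uniform case, with $\Lambda=K/r$ in the notation used there.

A sequence $x\in\R^\Z$ is a \emph{global minimizer} if $W(x+\xi)-W(x)\ge0$ for all finitely supported $\xi$. It is \emph{Birkhoff} if, for all $p,q\in\Z$, the sequence $x_{i+p}-q-x_i$ does not take both signs. Its \emph{increments} are $(\nabla x)_i:=x_{i+1}-x_i$. Taking $p=1$ shows that Birkhoff sequences have bounded increments. We write
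$$[v]_n:=\max_{|i-n|\le2r}|v_i|,\qquad \gamma(x):=\max_\pm\ \liminf_{n\to\infty}\tfrac1n\log[\nabla x]_{\pm n},$$
and call $\gamma(x)$ the \emph{growth exponent} of $x$.

\subsection{Outline and results}

Section \ref{prelim} introduces the averaged energy
$$\bar S(\xi):=\int_0^1S(\xi_0+t,\dots,\xi_r+t)\,dt,\qquad \bar W:=\sum_j\bar S_j,$$
and shows that $\bar W$ is convex. In Section \ref{shadow} we prove the following classification.

\begin{theorema}
For every local energy there is a constant $C$ with the following property. For each global minimizer $x$ of $W$ there is an equilibrium $y$ of $\bar W$ with $\|\nabla x-\nabla y\|_\infty\le C$. Conversely, for each equilibrium $y$ of $\bar W$ there is such a global minimizer $x$ of $W$.
\end{theorema}

Sections \ref{bounded} and \ref{unbounded} treat bounded and unbounded increments, and Section \ref{dich} combines them. Call $\gamma>0$ \emph{admissible} if, for all $\theta\in\R$,
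\begin{equation}\label{adm}
q_\gamma(\theta):=\sum_{k=1}^r\Big(\lambda_k\big(\re D_k(\theta+\ii\gamma)\big)^2-\Lambda_k\big(\im D_k(\theta+\ii\gamma)\big)^2\Big)\ge0 .
\end{equation}
The real zeros of $D_k$ are the points of $\frac{2\pi}k\Z\setminus2\pi\Z$. Hence (\ref{gcd}) says that $q_0>0$, and all small $\gamma$ are admissible.

\begin{theoremd}
Let $S$ be a local energy and let $\gamma$ be admissible. Every global minimizer $x$ satisfies exactly one of the following.
\begin{itemize}
\item $x$ is Birkhoff.
\item $\nabla x$ is unbounded. At each end of $\Z$ where it is unbounded, there is a $c>0$ such that for all $n$ far enough towards that end there are $k_n,l_n\in[n-2r,n+2r]$ with $|k_n-l_n|<r$ and
$$x_{k_n+1}-x_{k_n}\ge ce^{\gamma|n|},\qquad x_{l_n+1}-x_{l_n}\le-ce^{\gamma|n|}.$$
\end{itemize}
In the uniform case, $\gamma=\frac1{2r}\sqrt{\lambda/\Lambda}$ is admissible.
\end{theoremd}

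For comparison, the exponent in \cite{MR} is $\frac{\log2}{2d}$ with $d\ge288\,r^6(\Lambda/\lambda)^2$. The oscillations found there may be $d$ sites apart, and the lower bound is on a product involving the two increments, not on each of them.

Section \ref{optimal} is about the best exponent. For given elastic constants, let $\gamma_*$ be the infimum of $\gamma(x)$ over all non-Birkhoff global minimizers of all pair energies. Let $\gamma_h$ be the least value of $|\im\zeta|$ over the zeros of the $r-1$ characteristic functions
$$P_p:=\sum_{p\mid k}\Lambda_kD_k^2+\sum_{p\nmid k}\lambda_kD_k^2,\qquad 2\le p\le r,$$
with $\gamma_h=\infty$ if there are no zeros. These are explicit polynomials in $\cos\zeta$. By Section \ref{linear}, $\gamma_*\le\gamma_h$.

\begin{theoremb}
For every $r\geq 2$ there is an $\varepsilon_r>0$ such that the following holds.
\begin{enumerate}
\item For all elastic constants, $\gamma_*\ge\min\{\gamma_h,\varepsilon_r\}$. Thus $\gamma_*=\gamma_h$ whenever $\gamma_h\le\varepsilon_r$.
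\item If $r=2$, then always $\gamma_*=\gamma_h=2\operatorname{arsinh}\big(\frac12\sqrt{\lambda_1/\Lambda_2}\big)$. This is also the optimal exponent among all local energies.
\item In the uniform case, with an absolute constant $C_0$,
$$\frac1{2r}\sqrt{\lambda/\Lambda}\le\gamma_*\le\frac{C_0}r\sqrt{\lambda/\Lambda},$$
and $\gamma_*=\gamma_h$ once $\Lambda/\lambda$ exceeds a constant depending only on $r$.
\item For $r=3$ there are positive elastic constants for which $\gamma_*$ is strictly smaller than the exponent of every harmonic crystal with $\lambda_k\le c_k\le\Lambda_k$.
\end{enumerate}
\end{theoremb}

Part 4 shows that $\varepsilon_r$ cannot be omitted from part 1. Our $\varepsilon_r$ comes from a compactness argument, given in the appendix, and is not explicit. We do not determine the exact value of $\gamma_*$ when $r\ge3$ and $\gamma_h>\varepsilon_r$.

\section{Preliminaries}\label{prelim}

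\subsection{The averaged crystal}

The letters $c,C$ denote positive constants that may change from line to line. The function $t\mapsto S(\xi_0+t,\dots,\xi_r+t)$ is one-periodic with uniformly bounded second derivative. Therefore
\begin{equation}\label{avg}
|S-\bar S|\le C .
\end{equation}
Since $\bar S$ is invariant under all real translations, $\bar S_j(x)$ depends only on $u=\nabla x$. The \emph{tension} at the bond $n$ is $J_n(u):=\p\bar W/\p u_n$. As $\p_n\bar W=J_{n-1}-J_n$, the equilibria of $\bar W$ are the sequences with constant tension. In particular $J(0)$ is constant.

Put $(B_kv)_i:=v_i+\dots+v_{i+k-1}$. A \emph{stiffness matrix} is a matrix
$$A=\sum_{k=1}^rB_k^*c^kB_k,\qquad c^k\ \text{diagonal with entries }c^k_i\in[\lambda_k,\Lambda_k].$$
It is symmetric, its entries are nonnegative, and $A_{ij}=0$ for $|i-j|\ge r$.

The Hessian of $\bar S_j$ has zero row sums, so its quadratic form is $-\sum_{i<l}\p_i\p_l\bar S_j\,(\xi_l-\xi_i)^2$. Summing over $j$, the Hessian form of $\bar W$ is
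\begin{equation}\label{hess}
\sum_{k,i}c^k_i(\xi_{i+k}-\xi_i)^2,\qquad c_i^k=-\p_i\p_{i+k}\bar W\in[\lambda_k,\Lambda_k].
\end{equation}
Thus $\bar W$ is convex and the derivative of $J$ is a stiffness matrix. Integrating along a segment, we find for any $u,v\in\R^\Z$ a stiffness matrix $A$ with
\begin{equation}\label{secant}
J(u)-J(v)=A(u-v).
\end{equation}

\begin{lemma}\label{inverse}
There are $m,\bar m,C>0$, depending only on the elastic constants, such that the restriction $A_I$ of any stiffness matrix to any finite or infinite interval $I$ satisfies $m\le A_I\le\bar m$ on $\ell^2(I)$, and the rows of $A_I^{-1}$ have $\ell^1$-norm at most $C$.
\end{lemma}

\begin{proof}
The upper bound is clear, and Parseval's identity gives the lower bound with $m=\min q_0$. In the series $\bar mA_I^{-1}=\sum_{n\ge0}(1-A_I/\bar m)^n$, each row of the $n$-th term has at most $2nr+1$ nonzero entries, all of size at most $(1-m/\bar m)^n$.
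\end{proof}

In particular, $A_I$ is invertible on $\ell^\infty(I)$.

\subsection{The idea of the proofs}

Moving a long block of particles by one period changes the energy only at the two ends of the block. Up to a bounded error, the change is the difference of the tensions there. So a minimizer has almost constant tension, however large its increments are. By (\ref{secant}), its increments then solve a linear equation $Au=O(1)$ with a positive definite band matrix. Solutions of such an equation are bounded or grow exponentially. For the exact exponent we must use in addition that the same nonlinear springs act at every site.

\subsection{An estimate for the tension}

\begin{lemma}\label{tension}
Let $a<b$, and suppose that $W(x\pm\one_{(a,b]})-W(x)\ge0$ for both signs. Then $|J_a(\nabla x)-J_b(\nabla x)|\le C$, where $C$ depends only on $S$.
\end{lemma}

\begin{proof}
The variation changes $S_j$ or $\bar S_j$ only if $a$ or $b$ lies in $[j,j+r-1]$. There are at most $2r$ such $j$, so (\ref{avg}) gives $\bar W(x\pm\one_{(a,b]})-\bar W(x)\ge-C$. The variation changes $u_a$ by $\pm1$, changes $u_b$ by $\mp1$, and leaves the other increments fixed. By Taylor's formula, the left side is at most $\pm(J_a-J_b)+\bar m$.
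\end{proof}

\section{Shadowing by the averaged crystal}\label{shadow}

\begin{lemma}\label{shadowlemma}
If $|J_n(u)-\sigma|\le\delta$ for all $n$, there is a sequence $v$ with $J(v)\equiv\sigma$ and $\|u-v\|_\infty\le C\delta$.
\end{lemma}

\begin{proof}
For a finite interval $I$, minimize the uniformly convex function $\bar W-\sigma\sum_{n\in I}v_n$ over the increment sequences $v$ that equal $u$ outside $I$. The minimizer has $J(v)=\sigma$ on $I$. By (\ref{secant}) and Lemma \ref{inverse}, $\|u-v\|_\infty\le C\delta$. Let $I$ increase to $\Z$ and take a pointwise convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion follows from Lemmas \ref{tension} and \ref{shadowlemma}.

For the converse, let $v=\nabla y$ have constant tension and let $I=[-N,N]$. Minimize $W$ over the sequences that equal $y$ outside $(-N,N]$. A minimizer $x^N$ exists by (\ref{avg}) and the uniform convexity of $\bar W$. The sequence $w=\nabla x^N-v$ is supported in $I$ and has sum zero. By Lemma \ref{tension} and (\ref{secant}), $A_Iw=s\one+e$ for some $s\in\R$ and $\|e\|_\infty\le C$. Hence
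$$0=s\langle\one,A_I^{-1}\one\rangle+\langle\one,A_I^{-1}e\rangle .$$
The first scalar product is at least $|I|/\bar m$, and the second is at most $C|I|$ in modulus. So $|s|\le C$ and $\|w\|_\infty\le C$, uniformly in $N$ and $y$. Add an integer to $x^N$ so that $x^N_0\in[0,1)$. A subsequence then converges pointwise to the required global minimizer.
\end{proof}

\section{Bounded increments}\label{bounded}

The next lemma takes the place of Aubry's single crossing principle.

\begin{lemma}\label{crossing}
Let $x,y$ be global minimizers. Suppose that $d=y-x$ is bounded above and that $\liminf d_i\le0$ at both ends of $\Z$. Then either $d\le0$ everywhere or $d>0$ everywhere.
\end{lemma}

\begin{proof}
Put $d^+=\max\{d,0\}$ and $F_i=\p_iW(x+d^+)$. Since $\p_iW(x)=0$,
$$F_i\le Cd_i^+-\sum_{0<|j-i|\le r}\lambda_{|j-i|}d_j^+ .$$
So $d_j^+\le C(d_i^++|F_i|)$ whenever $\lambda_{|j-i|}>0$. By (\ref{gcd}), such steps connect any two sites. Hence there is an $R$ such that, for all $a$,
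\begin{equation}\label{harnack}
[d^+]_a\le C\Big(d_a^++\max_{|i-a|\le R}|F_i|\Big).
\end{equation}

Let $\alpha=d^+\one_{[a,b]}$. The sum of $W(x+\alpha)-W(x)$ and $W(y-\alpha)-W(y)$ equals
$$\int_0^1\sum_i\alpha_i\big(\p_iW(x+t\alpha)-\p_iW(y-\alpha+t\alpha)\big)dt .$$
The second argument minus the first is $d-\alpha$, which vanishes where $\alpha>0$ and is nonpositive on $[a,b]$. So the integral is at most
$$\sum_{i\in[a,b]}\ \sum_{j\notin[a,b],\,|j-i|\le r}\Lambda_{|j-i|}d_i^+d_j^+\le C\big([d^+]_a^2+[d^+]_b^2\big).$$
As $y$ is a minimizer, this also bounds $W(x+\alpha)-W(x)$.

The gradient $G$ of $W$ at $x+\alpha$ has finite support and agrees with $F$ on $[a+r,b-r]$. Let $K$ bound the Hessian of $W$ on $\ell^2$. Minimality of $x$ gives
$$0\le W(x+\alpha-G/K)-W(x)\le W(x+\alpha)-W(x)-\|G\|_2^2/(2K),$$
and therefore
\begin{equation}\label{cacc}
\sum_{i=a+r}^{b-r}F_i^2\le C\big([d^+]_a^2+[d^+]_b^2\big).
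\end{equation}
Since $d^+$ is bounded, $F\in\ell^2$. By (\ref{harnack}) and the hypothesis, $[d^+]_a\to0$ along a sequence at each end. Then (\ref{cacc}) gives $F=0$. Finally, (\ref{harnack}) shows that $d^+$ vanishes identically if it vanishes somewhere.
\end{proof}

We also need periodic minimizers. The argument is standard; see \cite{KLR,ghost}.

\begin{lemma}\label{periodic}
For all integers $p\ge1$ and $q$ there is a global minimizer $z$ with $z_{i+p}=z_i+q$.
\end{lemma}

\begin{proof}
Consider $W_N=\sum_{j=1}^{Np}S_j$ on the sequences with $z_{i+Np}=z_i+Nq$. Its average is uniformly convex modulo constants, by the periodic form of (\ref{hess}) and by (\ref{gcd}). So $W_N$ has a minimizer, by (\ref{avg}) and periodicity.

The mixed derivatives of $W_N$ are nonpositive, whence
$$W_N(\max\{z,z'\})+W_N(\min\{z,z'\})\le W_N(z)+W_N(z').$$
Thus the maximum of two minimizers is a minimizer. The maximum of the $N$ translates $z_{\cdot+jp}-jq$ of a minimizer is $(p,q)$-periodic, so $\min W_N=N\min W_1$. A minimizer of $W_1$ therefore minimizes every $W_N$. Extending a finitely supported variation with a large period $Np$ shows that it is a global minimizer.
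\end{proof}

\begin{proposition}\label{birkhoff}
A global minimizer $x$ with bounded increments is Birkhoff.
\end{proposition}

\begin{proof}
Otherwise $d_i=x_{i+p}-q-x_i$ takes both signs for some $p\ge1$ and $q$. This sequence is a bounded difference of global minimizers. Lemma \ref{crossing}, applied to $d$ and to $-d$, shows that $\liminf d_i>0$ at one end and $\limsup d_i<0$ at the other.

Let $z$ be as in Lemma \ref{periodic}. Since $(x-z)_{i+p}-(x-z)_i=d_i$, one of $x-z$ and $z-x$ tends to $-\infty$ at both ends. After adding a suitable integer to $z$, this difference is also positive somewhere. This contradicts Lemma \ref{crossing}.
\end{proof}

\section{Unbounded increments}\label{unbounded}

\begin{lemma}\label{weighted}
Let $\gamma$ be admissible. There is a $c>0$ such that, for every stiffness matrix $A$ and every finitely supported $v$ with first nonzero entry $v_{n_0}$,
$$\sum_ne^{-2\gamma n}v_n(Av)_n\ge c\,e^{-2\gamma n_0}v_{n_0}^2 .$$
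\end{lemma}

\begin{proof}
Put $\tilde v_n=e^{-\gamma n}v_n$. Let $s=i+\frac{k-1}2$ and let $j$ run over the index set in the definition of $D_k$. The coefficient of $c_i^k$ on the left is
$$\Big(\sum_je^{-\gamma j}\tilde v_{s+j}\Big)\Big(\sum_je^{\gamma j}\tilde v_{s+j}\Big)=\Big(\sum_j\cosh(\gamma j)\tilde v_{s+j}\Big)^2-\Big(\sum_j\sinh(\gamma j)\tilde v_{s+j}\Big)^2 .$$
The symbols of these two convolutions have moduli $|\re D_k(\theta+\ii\gamma)|$ and $|\im D_k(\theta+\ii\gamma)|$. Use $c_i^k\ge\lambda_k$ for the first square and $c_i^k\le\Lambda_k$ for the second. The sum is then at least
$$\frac1{2\pi}\int_0^{2\pi}q_\gamma(\theta)\Big|\sum_n\tilde v_ne^{\ii n\theta}\Big|^2d\theta .$$
The trigonometric polynomial $q_\gamma$ is nonnegative, and $q_\gamma(0)>0$. By the Fej\'er-Riesz theorem, $q_\gamma=|\Pi(e^{\ii\theta})|^2$ for a polynomial $\Pi$ with $\Pi(0)\ne0$. The lowest Fourier coefficient of $\Pi(e^{\ii\theta})\sum\tilde v_ne^{\ii n\theta}$ is $\Pi(0)\tilde v_{n_0}$, so we may take $c=|\Pi(0)|^2$.
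\end{proof}

\begin{proposition}\label{growth}
Let $A$ be a stiffness matrix and let $\gamma$ be admissible. Suppose that $Au$ is bounded and that $u$ is unbounded on $[0,\infty)$. Then there is a $c>0$ such that for all large $n$ there are $k,l\in[n-2r,n+2r]$ with $|k-l|<r$, $u_k\ge ce^{\gamma n}$ and $u_l\le-ce^{\gamma n}$.
\end{proposition}

\begin{proof}
Let $I=[0,\infty)$. The sequence $A_I(u|_I)$ is bounded, so by Lemma \ref{inverse} it equals $A_Iw$ for a bounded $w$. Put $v=u-w$ on $I$ and $v=0$ elsewhere. Then $v\ne0$ and $Av=0$ on $I$. For large $n$, Lemma \ref{weighted} applied to $v\one_{[0,n]}$ gives
$$c\le-\sum_{i\le n<j}e^{-2\gamma i}A_{ij}v_iv_j\le Ce^{-2\gamma n}\max_{|i-n|<r}v_i^2,$$
with $c>0$ independent of $n$. So $|v_i|\ge ce^{\gamma n}$ for some $i$ with $|i-n|<r$.

Now $\sum_jA_{ij}v_j=0$, where $A_{ii}\ge m$ and $0\le A_{ij}\le\bar m$. Hence some $v_j$ with $|j-i|<r$ has the opposite sign and satisfies $|v_j|\ge\frac m{2r\bar m}|v_i|$. As $w$ is bounded, the claim for $u$ follows.
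\end{proof}

By reflection, the same holds at the other end of $\Z$.

\section{The dichotomy theorem}\label{dich}

\begin{proof}[Proof of the Dichotomy Theorem]
Let $u=\nabla x$. By Proposition \ref{birkhoff}, $x$ is Birkhoff if and only if $u$ is bounded. By Lemma \ref{tension} and (\ref{secant}), $Au=J(u)-J(0)$ is bounded for some stiffness matrix $A$. So Proposition \ref{growth} applies at each end where $u$ is unbounded.

It remains to check the explicit exponent. With $\zeta=\theta+\ii\gamma$,
$$\overline{D_k(\zeta)}-D_k(\zeta)=\sum_j(e^{2\gamma j}-1)e^{\ii j\zeta}
=2\gamma\int_0^\infty\Big(e^{2\gamma t}\sum_{j>t}e^{\ii j\zeta}-e^{-2\gamma t}\sum_{j<-t}e^{\ii j\zeta}\Big)dt .$$
Suppose that the inner sums have $l\ge1$ terms each. They then equal $e^{\pm\ii\zeta(k-l)/2}D_l(\zeta)$, and $0\le t\le\frac{k-l}2$. So the integrand has modulus at most $2\cosh(r\gamma/2)|D_l(\zeta)|$. Only $l\le k/2$ occur, each on an interval of length at most one. Thus
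$$|\im D_k|\le2\gamma\cosh(r\gamma/2)\sum_{l\le k/2}|D_l| .$$
By Cauchy-Schwarz and $\sum_{k\le r}\lfloor k/2\rfloor\le r^2/4$, we get in the uniform case
$$q_\gamma=\lambda\sum_k|D_k|^2-(\lambda+\Lambda)\sum_k(\im D_k)^2\ge\big(\lambda-2\Lambda r^2\gamma^2\cosh^2(r\gamma/2)\big)\sum_k|D_k|^2 .$$
This is nonnegative for $\gamma=\frac1{2r}\sqrt{\lambda/\Lambda}$, since $\cosh^2\frac14<2$.
\end{proof}

The second alternative occurs in every model with $\lambda_r>0$, and hence in every model of \cite{MR} with $r\ge2$.

\begin{corollary}
If $\lambda_r>0$, there is a family of non-Birkhoff global minimizers, indexed by $\R^{2r-2}\setminus\{0\}$, any two of which diverge exponentially.
\end{corollary}

\begin{proof}
The tension $J_n(v)$ depends on $v_{n-r+1},\dots,v_{n+r-1}$, and its derivatives in the two outer variables are at least $\lambda_r$. So $J(v)=J(0)$ has a unique solution for each choice of $v_1,\dots,v_{2r-2}$, and $v=0$ is one of these solutions. The difference of two distinct solutions is annihilated by a stiffness matrix. It is unbounded by Lemma \ref{inverse}, and grows exponentially by Proposition \ref{growth}. Now apply Theorem A.
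\end{proof}

\begin{remark}
Section \ref{linear} shows that (\ref{gcd}) cannot be dropped. Neither can the bound on the second derivatives. For the convex energy
$$S=12(\xi_1-\xi_0)^2+\tfrac12(\xi_2-\xi_0)^2+\tfrac14(\xi_2-\xi_0)^4,$$
the increments $u_n=(-1)^n(n^2+\frac16)$ have zero tension. They define a non-Birkhoff global minimizer of polynomial growth.
\end{remark}

\section{The optimal exponent}\label{optimal}

\subsection{Multipliers}

In this subsection $S$ is a pair energy and $\Delta_k:=\Lambda_k-\lambda_k>0$ for all $k$. The average of $f_k(\nu,\mu)$ is a function of $\mu-\nu$. Hence
$$J(v)-J(0)=\sum_kB_k^*\,\phi_k(B_kv),\qquad \phi_k(0)=0,\quad\lambda_k\le\phi_k'\le\Lambda_k,$$
where the functions $\phi_k$ act entrywise.

\begin{definition}
\emph{Multipliers at level $\gamma>0$} are trigonometric polynomials $T$ and $M_k=1-\sum_lh_l^ke^{\ii l\theta}$, $1\le k\le r$, with $h_l^k\in\R$, such that $\sum_{k,l}|h_l^k|e^{\gamma|l|}<\frac16$ and, for all $\theta$,
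\begin{equation}\label{Q}
Q(\theta):=\sum_{k=1}^r\Big(\lambda_k\re(\bar TD_k^2)-\frac{\Delta_k|T\bar D_k-M_kD_k|^2}{4\re M_k}\Big)>0 .
\end{equation}
Here $D_k=D_k(\theta+\ii\gamma)$, and bars denote complex conjugates.
\end{definition}

\begin{lemma}\label{ZF}
Suppose that multipliers exist at level $\eta$. Then there is a $C$ such that, for all $\gamma$ near $\eta$ and all finitely supported $v$,
$$\sum_ne^{-2\gamma n}v_n^2\le C\sum_ne^{-2\gamma n}\big(J_n(v)-J_n(0)\big)^2 .$$
\end{lemma}

\begin{proof}
The same polynomials are multipliers at all levels $\gamma$ near $\eta$, with $Q$ bounded below. Put $f=J(v)-J(0)$ and $\zeta=\theta+\ii\gamma$, and define $\hat v=\sum v_ne^{\ii n\zeta}$ and $\hat f=\sum f_ne^{\ii n\zeta}$.

We first recall the weighted Zames-Falb inequality. Fix $k$. The functions $\alpha(s)=\phi_k(s)-\lambda_ks$ and $\beta(s)=s-\alpha(s)/\Delta_k$ are nondecreasing and vanish at $0$. So $\Phi(s)=\int_0^s\beta\,d\alpha$ and $\Psi(s)=\int_0^s\alpha\,d\beta$ are nonnegative, and
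$$\Phi(s)+\Psi(t)-\alpha(s)\beta(t)=\int_s^t(\alpha-\alpha(s))\,d\beta\ge0,$$
with equality for $s=t$. Put $g=B_kv$, $a=\alpha(g)$ and $b=\beta(g)$. Then
$$e^{-\gamma(i+j)}a_ib_j\le e^{\gamma|i-j|}\big(e^{-2\gamma i}\Phi(g_i)+e^{-2\gamma j}\Psi(g_j)\big).$$
Summing gives $\sum_ie^{-\gamma(2i+l)}a_ib_{i+l}\le e^{\gamma|l|}\sum_ie^{-2\gamma i}a_ib_i$ for every $l$, and the last sum is nonnegative. Let $\hat a_k=\sum_na_ne^{\ii(n+(k-1)/2)\zeta}$. The same transform of $b$ is $D_k\hat v-\hat a_k/\Delta_k$. By Parseval's identity,
\begin{equation}\label{iqc}
\re\int_0^{2\pi}M\,\overline{\hat a_k}\,\big(D_k\hat v-\hat a_k/\Delta_k\big)\,d\theta\ge0
\end{equation}
whenever $M=1-\sum\tilde h_le^{\ii l\theta}$ with $\tilde h_l\ge0$ and $\sum\tilde h_le^{\gamma|l|}\le1$.

The coefficients $h_l^k$ may be negative, which we repair with a common factor. Put $h_l=\sum_k(|h_l^k|+|h_{-l}^k|)$ and $H=h+h*h+h*h*h+\cdots$. Then $H$ is even, $H=h+H*h$, and $\sum H_le^{\gamma|l|}\le\frac12$. So $\Omega=1-\sum H_le^{\ii l\theta}$ takes values in $[\frac12,\frac32]$. The product $\Omega M_k$ has $\tilde h=H+h^k-H*h^k$, and $0\le\tilde h\le2H$. Thus (\ref{iqc}) holds for $M=\Omega M_k$.

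Since $\hat f=\sum_k(\lambda_kD_k^2\hat v+D_k\hat a_k)$, we have pointwise
\begin{multline*}
\re\big(T\bar{\hat f}\hat v\big)-\sum_k\re\Big(M_k\overline{\hat a_k}\big(D_k\hat v-\hat a_k/\Delta_k\big)\Big)\\
=\sum_k\Big(\lambda_k\re(\bar TD_k^2)|\hat v|^2+\re\big(\overline{\hat a_k}(T\bar D_k-M_kD_k)\hat v\big)+\frac{\re M_k}{\Delta_k}|\hat a_k|^2\Big).
\end{multline*}
Completing the squares shows that this is at least $Q|\hat v|^2$. Multiply by $\Omega$, integrate and use (\ref{iqc}). This gives $\int\Omega Q|\hat v|^2\le\int\Omega|T||\hat f||\hat v|$, and Cauchy-Schwarz finishes the proof.
\end{proof}

The following proposition is proved in the appendix.

\begin{proposition}\label{mult}
There is an $\varepsilon_r>0$, depending only on $r$, such that for all elastic constants with every $\Delta_k>0$, multipliers exist at each level $0<\gamma<\min\{\gamma_h,\varepsilon_r\}$.
\end{proposition}

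\subsection{Proof of Theorem B}

\textbf{Part 1.} Let $x$ be a non-Birkhoff global minimizer of a pair energy, and let $u=\nabla x$. After a reflection, $u$ is unbounded on $[0,\infty)$. By the Dichotomy Theorem,
$$\eta:=\liminf_{n\to\infty}\tfrac1n\log[u]_n>0 .$$
Suppose that $\eta<\min\{\gamma_h,\varepsilon_r\}$. The absence of zeros of the $P_p$ in $|\im\zeta|\le\eta$ is an open condition. So we may enlarge the $\Lambda_k$ slightly and assume that all $\Delta_k>0$. Then multipliers exist at level $\eta$.

Let $\gamma>\eta$ be close to $\eta$, and apply Lemma \ref{ZF} to $v=u\one_{[n,N]}$. As $J(u)$ is bounded,
$$\sum_{i=n}^Ne^{-2\gamma i}u_i^2\le C\big(e^{-2\gamma n}(1+[u]_n^2)+e^{-2\gamma N}[u]_N^2\big),$$
with $C$ independent of $\gamma$. The last term tends to zero along a sequence $N\to\infty$. So $E_n=\sum_{i\ge n}e^{-2\gamma i}u_i^2$ is finite. For large $n$ we have $[u]_n\ge1$, and thus
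$$E_{n+2r+1}\le E_n\le C(E_{n-2r}-E_{n+2r+1}).$$
Hence $E_{n+2r+1}\le\frac C{1+C}E_{n-2r}$, and $E_n=O(e^{-2\delta n})$ with $\delta>0$ independent of $\gamma$. It follows that $\eta\le\gamma-\delta$, which is false for $\gamma$ close to $\eta$.

\medskip\noindent
\textbf{Part 2.} For $r=2$ we have $P_2=\lambda_1+4\Lambda_2\cos^2(\zeta/2)$, which gives the formula for $\gamma_h$. Also $q_\gamma\ge\lambda_1-4\Lambda_2\sinh^2(\gamma/2)$. So every finite positive $\gamma\le\gamma_h$ is admissible, and the Dichotomy Theorem gives the lower bound for all local energies.

\medskip\noindent
\textbf{Part 3.} The lower bound is in the Dichotomy Theorem. For the upper bound, suppose first that $\Lambda\ge25\lambda$. We have
$$\cosh^2(\gamma/2)P_2(\pi+\ii\gamma)=\lambda\sum_{k\text{ odd}}\cosh^2(k\gamma/2)-\Lambda\sum_{k\text{ even}}\sinh^2(k\gamma/2),$$
which is positive at $\gamma=0$. Since $\sum_{k\text{ even}}k^2/4\ge\lceil r/2\rceil r^2/18$, its value at $\gamma=\frac5r\sqrt{\lambda/\Lambda}$ is at most $\lambda\lceil r/2\rceil(\cosh^2\frac12-\frac{25}{18})<0$. So $\gamma_h\le\frac5r\sqrt{\lambda/\Lambda}$. By part 1, it also follows that $\gamma_*=\gamma_h$ for large $\Lambda/\lambda$.

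For $\Lambda\le25\lambda$, use the harmonic crystal with all $c_k=\lambda$. It suffices to find a zero of $\sum_kD_k^2$ with $|\im\zeta|\le C/r$. This function is a polynomial of degree $r-1$ in $\cos\zeta$ and so has zeros; only large $r$ need an argument. With $N=2r+1$ and $\zeta=2w/N$,
$$4\sin^3(\zeta/2)\sum_kD_k^2(\zeta)=N\sin(w/N)-\sin w\ \longrightarrow\ w-\sin w$$
locally uniformly. The limit has order one and is not of the form $w^3e^{aw+b}$, so it has a zero $w\ne0$. Hurwitz's theorem gives the required zero.

\medskip\noindent
\textbf{Part 4.} Take $(\lambda_k)=(3,6,1)$ and $(\Lambda_k)=(1954,6,1)$. The harmonic crystals with these constants have characteristic functions $(2\cos\zeta+4)^2+c$ with $c\ge0$. At a zero, $\cosh(\im\zeta)\ge|\cos\zeta|\ge2$. So their exponents are at least
$$\gamma_h=\log(2+\sqrt3)=\tfrac13\log(26+15\sqrt3)>\tfrac13\log50 .$$

Define $u$ by $(u_0,u_1,u_2)=(-50,1200,-2350)$ and $u_{n+3}=50u_n$, and put
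$$w_n=-(u_{n-2}+8u_{n-1}+18u_n+8u_{n+1}+u_{n+2}).$$
Then $(w_0,w_1,w_2)=(-5998,147,-7250)$ and $w_{n+3}=50w_n$. Let $\psi$ be the piecewise linear interpolation of the points $(u_n,w_n)$, with $\psi(0)=0$. Its slope is $\frac{147}{1200}$ on $(0,\infty)$, $\frac{1252}{2300}$ on $[u_2,u_0]$, and $1951$ on $[u_3,u_2]$. Since $\psi(50s)=50\psi(s)$, no other slopes occur.

Let $F$ be a primitive of a mollification of $\psi$. Then $0\le F''\le1951$, and $F'-\psi$ is bounded. The convex pair energy
$$S=F(\xi_1-\xi_0)+\tfrac32(\xi_1-\xi_0)^2+3(\xi_2-\xi_0)^2+\tfrac12(\xi_3-\xi_0)^2$$
has the given elastic constants, and $J_n(u)=F'(u_n)-\psi(u_n)$ is bounded. Lemma \ref{shadowlemma} provides an equilibrium $x$ with $\nabla x-u$ bounded. It is a non-Birkhoff global minimizer with $\gamma(x)=\frac13\log50$. \qed

\appendix
\section{Appendix: Construction of the multipliers}

We prove Proposition \ref{mult}. If it fails, there is a sequence of elastic constants and levels $\gamma\to0$, with $\gamma<\gamma_h$, for which no multipliers exist. We construct multipliers along a subsequence. We suppress the index of the sequence and scale the constants so that $\sum_k\lambda_k=1$. In Step 1, the constants in $O(\cdot)$ depend only on $r$.

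Let $\mathcal Z\subset\R/2\pi\Z$ be the finite set of zeros of $D_2,\dots,D_r$. Each $D_k$ has only simple zeros. For $a\in\mathcal Z$, put $R_a=\{k\ |\ D_k(a)=0\}$ and
$$X_a=\sum_{k\in R_a}\Lambda_kD_k^2,\qquad Y_a=\sum_{k\notin R_a}\lambda_kD_k^2 .$$
If $a$ has order $p$ in $\R/2\pi\Z$, then $R_a$ consists of the multiples of $p$, and $X_a+Y_a=P_p$. By (\ref{gcd}), $Y_a(a)>0$.

\medskip\noindent
\textbf{Step 1: the critical points.} The functions $Y_a/Y_a(a)$ and $2X_a/(X_a''(a)(\zeta-a)^2)$ are convex combinations of finitely many fixed holomorphic functions equal to $1$ at $a$. So, on a disc about $a$ whose radius depends only on $r$,
$$X_a/Y_a=t_aw_a^2,\qquad t_a=\frac{X_a''(a)}{2Y_a(a)}>0,\qquad w_a(\zeta)=\zeta-a+O(|\zeta-a|^2),$$
with $w_a$ holomorphic and injective. Follow the curve $w_a^{-1}(\ii s)$, $s\ge0$, from $a$ until it first meets the line $\im\zeta=\gamma$. It does so at a point $\zeta_a=\theta_a+\ii\gamma$ with $\theta_a=a+O(\gamma^2)$.

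Along this arc, $X_a/Y_a$ is real and decreases from $0$. It never equals $-1$, because $\gamma<\gamma_h$. Hence
$$s_a:=-X_a(\zeta_a)/Y_a(\zeta_a)=t_a\gamma^2(1+O(\gamma))\ \in(0,1).$$
Each $k\ge2$ lies in some $R_a$, so this gives $\gamma^2\Lambda_k=O(1)$ for $k\ge2$.

The function $U_a=X_a+s_aY_a$ vanishes at $\zeta_a$, and
$$U_a'(\zeta_a)=2t_a(Y_aw_aw_a')(\zeta_a)=2\ii\gamma t_aY_a(a)(1+O(\gamma)).$$
With $D_k$ evaluated at $\zeta_a$, define
$$T_a=\frac{U_a'(\zeta_a)}{\ii|U_a'(\zeta_a)|},\qquad
M_{k,a}=\begin{cases}T_a\bar D_k/D_k,&k\notin R_a,\\-\bar T_aD_k/\bar D_k,&k\in R_a.\end{cases}$$
For $k\in R_a$ we have $D_k(\zeta_a)=\ii\gamma D_k'(a)(1+O(\gamma))$. So all these numbers are $1+O(\gamma)$. Also $M_{1,a}=T_a$. Since $D_k(-\bar\zeta)=\overline{D_k(\zeta)}$, replacing $a$ by $-a$ changes the sign of $\theta_a$ and conjugates $T_a$ and $M_{k,a}$.

Pass to a subsequence along which
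$$\lambda_k\to\ell_k,\qquad\gamma^2\Delta_k\to\mu_k\ \ (k\ge2),\qquad s_a\to\sigma_a,\qquad(M_{k,a}-T_a)/\gamma\to\nu_{k,a}.$$
For $k\notin R_a$, Taylor's formula gives $\nu_{k,a}=-2\ii D_k'(a)/D_k(a)$.

\medskip\noindent
\textbf{Step 2: an exact double zero.} Suppose that $T$ and $M_k$ are smooth, that $\re M_k>0$, and that
\begin{equation}\label{interp}
T(\theta_a)=T_a,\qquad M_k(\theta_a)=M_{k,a}\qquad(a\in\mathcal Z).
\end{equation}
We claim that
\begin{equation}\label{double}
Q_a:=Q-(1-s_a)\re(\bar TY_a)\quad\text{satisfies}\quad Q_a(\theta_a)=Q_a'(\theta_a)=0 .
\end{equation}
Here functions of $\zeta$ are evaluated at $\theta+\ii\gamma$. Apply the identity
$$|T\bar D+\bar MD|^2-|T\bar D-MD|^2=4\re M\,\re(\bar TD^2)$$
to the terms of (\ref{Q}) with $k\in R_a$. It yields
$$Q_a=\re(\bar TU_a)-\sum_{k\in R_a}\frac{\Delta_k|T\bar D_k+\bar M_kD_k|^2}{4\re M_k}-\sum_{k\notin R_a}\frac{\Delta_k|T\bar D_k-M_kD_k|^2}{4\re M_k}.$$
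Every square vanishes at $\theta_a$ by the choice of $M_{k,a}$. The first term vanishes there too, and its derivative is $\re(\bar T_aU_a'(\zeta_a))=0$. This proves (\ref{double}).

\medskip\noindent
\textbf{Step 3: the multipliers.} Fix a smooth even function $\chi$ supported in $(-1,1)$, with $\chi(0)=1$ and $0\le\chi(t)\le1-t^2$ for $|t|\le1$. Put $\chi_a(\theta)=\chi((\theta-a)/\delta)$, where $\delta>0$ is small enough for the supports to be disjoint. For $k\ge2$ define, on the real axis,
$$N_k^\infty=-2\ii\Big(1-\sum_{a:\,k\in R_a}\chi_a\Big)\frac{D_k'}{D_k}+\sum_{a:\,k\in R_a}\nu_{k,a}\chi_a .$$
Since $1-\chi_a$ vanishes to second order at $a$, this is a smooth $2\pi$-periodic function with $N_k^\infty(a)=\nu_{k,a}$ for all $a\in\mathcal Z$. Its Fourier coefficients are real, by the symmetry in Step 1.

The nodes $\theta_a$ are uniformly separated. So Lagrange interpolation at these nodes, by polynomials in $e^{\ii\theta}$ of degree less than $|\mathcal Z|$, is uniformly bounded. It gives real coefficients for data with the symmetry of Step 1. Let $T$ interpolate the $T_a$; the coefficients of $T-1$ are $O(\gamma)$.

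Let $N_k$ be the Fourier sum of $N_k^\infty$ of degree $\lfloor1/\gamma\rfloor$, corrected by an interpolation polynomial so that $N_k(\theta_a)=(M_{k,a}-T_a)/\gamma$ for all $a$. The correction tends to zero. Hence $N_k\to N_k^\infty$ in $C^2$, and the coefficients of $N_k$ stay bounded in $\ell^1$ with weight $e^{\gamma|l|}$. Put
$$M_1=T,\qquad M_k=T+\gamma N_k\quad(k\ge2).$$
Then (\ref{interp}) holds, and $\sum_{k,l}|h_l^k|e^{\gamma|l|}\to0$. It remains to show, for a suitable fixed $\delta$, that eventually $Q>0$.

\medskip\noindent
\textbf{Step 4: positivity.} The expression $T\bar D_k-M_kD_k$ is zero for $k=1$, and equals $-2\ii T\im D_k-\gamma N_kD_k$ for $k\ge2$. So $Q$ converges in $C^2$ to
$$Q^\infty=L-\sum_{k\ge2}\mu_k\big|\ii D_k'+\tfrac12N_k^\infty D_k\big|^2=L-\sum_a\chi_a^2G_a,$$
where all functions are now evaluated at $\theta$, and
$$L=\sum_k\ell_kD_k^2,\qquad G_a=\sum_{k\in R_a}\mu_k\big|\ii D_k'+\tfrac12\nu_{k,a}D_k\big|^2 .$$
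Neither $L$ nor $G_a$ depends on $\delta$, and $L>0$ outside $\mathcal Z$.

Fix $a$ and write $t=\theta-a$. The limit of $Y_a$ is $L+O(t^2)$. So passing to the limit in (\ref{double}) gives
$$G_a=\sigma_aL+O(t^2).$$
There are three cases. In each of them we take $\delta$ small and $|t|\le\delta$.
\begin{enumerate}
\item $L(a)>0$ and $\sigma_a<1$. Then $G_a<L$, so $Q^\infty>0$.
\item $L(a)>0$ and $\sigma_a=1$. Then $Q^\infty(a)=0$ and $G_a\le(1+Ct^2)L$, with $C$ independent of $\delta$. As $\chi_a^2\le1-t^2/\delta^2$, we get $Q^\infty\ge(\delta^{-2}-C)t^2L\ge t^2L$.
\item $L(a)=0$. Then $\ell_k=0$ for $k\notin R_a$. Also $G_a(a)=0$, which forces $\mu_k=0$ for $k\in R_a$. So $Q^\infty=L$, and $L''(a)>0$ because $\sum\ell_k=1$.
\end{enumerate}
Fix a $\delta$ that works for all $a$. Then $Q^\infty>0$ except at the points $a$ of cases 2 and 3, where its second derivative is positive.

At such a point, $(1-s_a)Y_a\to0$, so $Q_a\to Q^\infty$ in $C^2$. Hence $Q_a$ is eventually convex on a fixed small interval about $a$. By (\ref{double}), $Q_a\ge0$ there. Since $Y_a(\zeta)=Y_a(a)(1+O(|\zeta-a|))$ and $s_a<1$, it follows that on this interval
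$$Q\ge(1-s_a)\re(\bar TY_a)>0 .$$
Outside these intervals $Q^\infty$ has a positive minimum, so eventually $Q>0$ there as well. Thus multipliers exist along the subsequence, a contradiction. \qed

\end{document}
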